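\documentclass[12pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\title{Well-posedness and sharp integrability below $BV^{1/3}$ for triangular systems with a transport equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent ABSTRACT. -- We study the strictly hyperbolic system $\partial_tu+\partial_xf(u)=0$, $\partial_tv+\partial_x(a(u)v)=0$, with no convexity or smallness assumption. Bourdarias, Choudhury, Guelmame and Junca constructed bounded solutions for $u_0\in BV^{1/3}$. We prove that every $(u_0,v_0)\in L^\infty\times L^1_\loc$ has a unique entropy solution continuous in time with values in $L^1_\loc$, under a transversality condition which is necessary and sufficient. If $u_0\in BV^s$ for some $s>0$, uniqueness holds among all locally integrable solutions, and for $s<1/3$ we find the optimal integrability exponent of $v$. Examples with smooth fluxes show that both refinements fail for merely bounded $u_0$.

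\tableofcontents

\section{Introduction}

This paper is about the Cauchy problem, for $t>0$ and $x\in\R$,
\begin{align}
&\partial_tu+\partial_xf(u)=0, && u(x,0)=u_0(x),\label{eq:u}\\
&\partial_tv+\partial_x(a(u)v)=0, && v(x,0)=v_0(x).\label{eq:v}
\end{align}
The first equation is well posed in $L^\infty$ \cite{K}. The second one has a discontinuous velocity, and $v$ may become a singular measure even when the system is strictly hyperbolic \cite{HL}.

Bourdarias, Choudhury, Guelmame and Junca \cite{BCGJ} proved that a bounded entropy solution exists if $f\in C^4$, $a\in C^3$, $\inf f'>\sup a$ and $(u_0,v_0)\in BV^{1/3}\times L^\infty$. They also gave a datum $u_0\in\bigcap_{s<1/3}BV^s$ with no bounded solution, and they left uniqueness open. The exponent $1/3$ appears as well in gas chromatography \cite{BGJP}, and for small solutions of $2\times2$ systems with one genuinely nonlinear and one linearly degenerate field \cite{HJ}.

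Two other lines of work are close to ours. For a strictly convex flux and bounded $u_0$, Bressan and Shen \cite{BS} showed that the flow of $\dot x=a(u)$ is unique and H\"older continuous in the strictly hyperbolic case. Such a flow transports $v_0$ to a measure, but H\"older continuity does not say that this measure is a function. Next, a one-dimensional continuity equation with bounded velocity is uniquely solvable once it has one solution bounded above and away from zero \cite{BJ,Pa,Gu}. Together with the positivity proved in \cite{BCGJ}, this gives uniqueness for $u_0\in BV^{1/3}$. Below that regularity such a solution need not exist.

We show that no regularity of $u_0$ and no convexity of $f$ are needed for $v$ to be a uniquely determined function. The main estimate says that the entropy dissipation met by a trajectory of $a(u)$ between the times $\tau$ and $2\tau$ is bounded, independently of $\tau$ and $u_0$. The flow is therefore bi-Lipschitz between positive times. The estimate rests on a variant, along these trajectories, of Marconi's length estimate \cite{Ma}, and we use the enumeration of waves of Bianchini and Modena \cite{BM}. The front tracking scheme and the idea of following a Riemann invariant along the trajectories are taken from \cite{BGJP,BCGJ}.

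The rest of this section gives the assumptions and definitions, and Section~\ref{sec:main} states the results. Section~\ref{sec:hyp} deals with the Riemann problem and Section~\ref{sec:lax} with the Lax curves. Existence, uniqueness and integrability are proved in Section~\ref{sec:exist}. The examples are built in Section~\ref{sec:opt}. Appendix~\ref{app} recalls a change of variables.

\subsection{The transversality condition}

Throughout, $u_0$ takes its values in a compact interval $K$ of positive length, and
\[
f,a\in C^{1,1}(K),\qquad f'>a\ \text{ on }K,\qquad \Lambda:=\max_K\max(|f'|,|a|).
\]
The case $f'<a$ follows by changing $x$ into $-x$. Set
\[
\sigma(u,w)=\frac{f(w)-f(u)}{w-u},\qquad \sigma(u,u)=f'(u).
\]
Our transversality condition is
\begin{equation}\label{T}
a(u)<\sigma(u,w)\qquad\text{for all }u,w\in K.\tag{T}
\end{equation}
It is weaker than the uniform strict hyperbolicity assumed in \cite{BCGJ},
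\begin{equation}\label{USH}
\sup_Ka<\inf_Kf'.\tag{USH}
\end{equation}
For the model $f(u)=u^2/2$, $a(u)=u-1$ of \cite{HL}, \eqref{USH} means $|K|<1$ and \eqref{T} means $|K|<2$. Unless stated otherwise, constants $C$ depend only on $f$, $a$ and $K$.

\subsection{Weak and entropy solutions}

As in \cite{BCGJ}, the entropy condition bears on $u$ only.

\begin{definition}[entropy solution]
A pair $(u,v)$ is an entropy solution if $u$ is the Kruzhkov solution of \eqref{eq:u}, $v\in L^1_\loc(\R\times[0,\infty))$, and for all $\psi\in C^1_c(\R\times[0,\infty))$
\[
\int_0^\infty\!\!\int_\R v\,(\partial_t\psi+a(u)\partial_x\psi)\,dx\,dt+\int_\R v_0(x)\psi(x,0)\,dx=0.
\]
\end{definition}

Recall from \cite{K} that $u$ takes its values in $K$, belongs to $C([0,\infty),L^1_\loc)$, and depends continuously in this space on $u_0\in L^1_\loc$.

\subsection{$BV^s$ functions}

For $0<s\le1$ we write $p=1/s$. A function $w$ belongs to $BV^s$ if
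\[
TV^sw=\sup_{x_0<\dots<x_n}\sum_{i=1}^n|w(x_i)-w(x_{i-1})|^p<\infty.
\]
The same notation is used on intervals and for finite sequences. The quantity $TV^s$ is superadditive over adjacent intervals. It depends only on the local extrema, so it is unchanged when a jump is filled with a monotone sequence of intermediate values. Functions in $BV^s$ have one-sided limits everywhere, $BV^s\subset BV^{s'}$ for $s'<s$, and $TV^su(\cdot,t)\le TV^su_0$ for the solution of \eqref{eq:u}. See \cite{BGJ}.

\section{Main results}\label{sec:main}

\begin{theorem}[Well-posedness for $(u_0,v_0)\in L^\infty\times L^1_\loc$]\label{th:main}
Assume \eqref{T}. Let $u_0:\R\to K$ be measurable and let $v_0\in L^1_\loc(\R)$.
\begin{enumerate}
\item There is exactly one entropy solution with $v\in C([0,\infty),L^1_\loc(\R))$. It is given by
\begin{equation}\label{eq:formula}
v(x,t)=\rho(x,t)\,v_0(Y(x,t)),\qquad \rho=\partial_xY,
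\end{equation}
where $Y$ depends only on $u_0$, $|Y(x,t)-x|\le\Lambda t$, and $Y(\cdot,t)$ is nondecreasing and locally absolutely continuous. In particular $\|v(\cdot,t)\|_{L^1}=\|v_0\|_{L^1}$.
\item Every entropy solution for which $v$ is bounded, or nonnegative, is equal to this one.
\item If $(u_0^n,v_0^n)\to(u_0,v_0)$ in $L^1_\loc$, with $u_0^n$ valued in $K$, then $v^n(\cdot,t)\rightharpoonup v(\cdot,t)$ weakly in $L^1_\loc$ for every $t$.
\end{enumerate}
Conversely, if \eqref{T} fails, some Riemann problem with $u_\pm\in K$ and $v_0\equiv1$ has no entropy solution.
\end{theorem}

Continuous dependence on $u_0$ is proved for the weak topology only. The function $\rho$ is the solution with $v_0\equiv1$. By \eqref{eq:formula}, it controls the size of every solution with bounded data.

\begin{theorem}[Uniqueness and integrability for $u_0\in BV^s$, $s>0$]\label{th:BVs}
Assume \eqref{T}, and let $u_0\in BV^s$, $0<s\le1$, take its values in $K$. For every $v_0\in L^1_\loc$, \eqref{eq:formula} is the only entropy solution. Moreover:
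\begin{enumerate}
\item If $s\ge1/3$, then $|\log\rho|\le C(1+TV^{1/3}u_0)$.
\item If $s<1/3$, there are $c,C'>0$, depending only on $f,a,K,s$ and $TV^su_0$, such that for all $t\ge0$ and all bounded intervals $I$
\begin{equation}\label{eq:orlicz}
\int_I\exp\big(c\,|\log\rho(x,t)|^{\gamma}\big)\,dx\le C'(|I|+t),\qquad \gamma=\frac{1-s}{1-3s}.
\end{equation}
\end{enumerate}
\end{theorem}

The first item contains the existence theorem of \cite{BCGJ}. In the second one $\gamma>1$. Hence, for every $s>0$ and $v_0\in L^\infty$, $v(\cdot,t)$ belongs to $L^q_\loc$ for all $q<\infty$, and so does $1/v(\cdot,t)$ if $\inf v_0>0$. This applies to the blow-up example of \cite{BCGJ}.

\begin{theorem}[Optimality]\label{th:opt}
In the following statements $f$ and $a$ are $C^\infty$ and satisfy \eqref{USH}.
\begin{enumerate}
\item Let $f(u)=u^2/2$, $a(u)=u-1$ and $0<s<1/3$. There is $u_0\in BV^s$ such that $\exp(|\log\rho(\cdot,t)|^{\gamma'})\notin L^1_\loc$ for all $\gamma'>\gamma$ and $t>0$.
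\item Let $\Phi\ge0$ be continuous on $[0,\infty)$, with $\Phi(r)/r\to\infty$ as $r\to\infty$. There are a convex $f$, a velocity $a$ and $u_0\in L^\infty$ such that $\Phi(\rho(\cdot,t))\notin L^1_\loc$ for all $t>0$.
\item There are $f$, $a$ and $u_0\in L^\infty$ for which the datum $v_0=0$ has a nonzero entropy solution $v\in L^\infty((0,\infty),L^1(\R))$. For this $u_0$, $\rho$ vanishes on a nonempty open set.
\end{enumerate}
\end{theorem}

Thus the exponent $\gamma$ cannot be increased. In Theorem~\ref{th:main}, $L^1_\loc$ cannot be replaced by a smaller Orlicz space, even for $v_0\equiv1$, and continuity in time cannot simply be dropped.

\section{The hyperbolic system}\label{sec:hyp}

\subsection{Riemann invariants}

We keep the convention of \cite{BCGJ}: $1$-waves correspond to the eigenvalue $f'(u)$ and $2$-waves to $a(u)$. Let $m>0$ solve $m'=ma'/(f'-a)$, that is,
\begin{equation}\label{eq:m}
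(am)'=f'm'.
\end{equation}
The Riemann invariants are $u$ and $Z=v/m(u)$, and $\partial_tZ+a(u)\partial_xZ=0$ where $u$ is Lipschitz. Equation \eqref{eq:m} says that $(m,am)$ is an entropy pair for \eqref{eq:u}, a fact used in \cite{ADGR} for solutions without dissipation. We shall use it to bound the changes of $Z$ by the entropy dissipation of $u$.

\subsection{The Riemann problem}\label{ss:riemann}

Across a jump of $u$ with speed $\sigma=\sigma(u_-,u_+)$, the Rankine--Hugoniot condition for $v$ is
\begin{equation}\label{eq:RH}
v_-(\sigma-a(u_-))=v_+(\sigma-a(u_+)).
\end{equation}
Under \eqref{T}, both factors $\sigma-a(u_\pm)$ lie in $[1/C,C]$, by compactness of $K$.

\begin{proof}[Proof that \eqref{T} is necessary]
Suppose that $\min_{w\in K}\sigma(u_-,w)\le a(u_-)$ for some $u_-$. Let $u_+$ be a minimizer and let $\sigma$ be the minimum. Then $u_+\ne u_-$, because $f'>a$. By minimality the jump from $u_-$ to $u_+$ satisfies Oleinik's condition. It therefore solves the Riemann problem for $u$, and
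\[
a(u_+)<f'(u_+)\le\sigma\le a(u_-).
\]
On each side of the line $x=\sigma t$, equation \eqref{eq:v} has a constant velocity, and its backward characteristics reach $t=0$ without meeting this line. So $v_0\equiv1$ forces $v=1$ a.e. This contradicts \eqref{eq:RH}, since $a(u_-)\neq a(u_+)$.
\end{proof}

From now on \eqref{T} is assumed.

\section{The Lax curves}\label{sec:lax}

The cubic estimate of \cite{BCGJ} is too crude where $f$ is almost affine. We replace it by an estimate in terms of an area, written directly for a polygonal flux.

Let $\nu\ge1$ be an integer and $\delta=|K|/\nu$. Let $K_\nu$ be the grid of step $\delta$ containing the endpoints of $K$, and let $f_\nu$ be the piecewise affine interpolant of $f$ on it. A \emph{front} is a jump between $u_-,u_+\in K_\nu$, with speed $\sigma=\sigma(u_-,u_+)$, which satisfies Oleinik's condition for $f_\nu$:
\begin{equation}\label{eq:oleinik}
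(u_+-u_-)\big(f_\nu(k)-\ell(k)\big)\ge0\qquad\text{for $k$ between $u_-$ and $u_+$}.
\end{equation}
Here $\ell$ is the affine function equal to $f$ at $u_\pm$. We write $[u]=u_+-u_-$ and define the area
\[
D=\int_{u_-}^{u_+}(f_\nu-\ell)\,dk\ge0.
\]
Since $f\in C^{1,1}$,
\begin{equation}\label{eq:cubic}
|f_\nu-\ell|\le C[u]^2\ \text{ between $u_-$ and $u_+$},\qquad D\le C|[u]|^3.
\end{equation}
If $q_\nu'(k)=kf_\nu'(k)$, an integration by parts gives $D=\sigma[u^2/2]-[q_\nu(u)]$. So $D$ is the rate at which the front dissipates the entropy $u^2/2$.

Write $\Delta g(k)=g(k+\delta)-g(k)$ and $\sigma_k=\sigma(k,k+\delta)$. Define $m_\nu$ on $K_\nu$ by the discrete form of \eqref{eq:m},
\begin{equation}\label{eq:mnu}
m_\nu(\min K)=1,\qquad\Delta(am_\nu)(k)=\sigma_k\,\Delta m_\nu(k).
\end{equation}

\begin{lemma}[Area estimate on the Rankine--Hugoniot curve]\label{lem:area}
Uniformly in $\nu$, we have $1/C\le m_\nu\le C$ and $|\Delta m_\nu|\le C\delta$. Across any front,
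\begin{equation}\label{eq:area}
\big|[m_\nu(u)(\sigma-a(u))]\big|\le CD.
\end{equation}
If $v_\pm>0$ satisfy \eqref{eq:RH} and $Z=v/m_\nu(u)$, then $|[\log Z]|\le CD$.
\end{lemma}

\begin{proof}
By \eqref{eq:mnu},
\[
\frac{m_\nu(k+\delta)}{m_\nu(k)}=\frac{\sigma_k-a(k)}{\sigma_k-a(k+\delta)}=1+\delta\beta_k,\qquad
\beta_k=\frac{\Delta a(k)/\delta}{\sigma_k-a(k+\delta)}.
\]
This ratio is at least $1/C$. Since $f,a\in C^{1,1}$, we have $|\beta_k|\le C$ and $|\beta_{k+\delta}-\beta_k|\le C\delta$. The bounds on $m_\nu$ and $\Delta m_\nu$ follow, and also $|\Delta^2m_\nu|\le C\delta^2$.

Let $g=f_\nu-\ell$, and say $u_-<u_+$; the other case differs by a sign. We have $\sigma_k-\sigma=\Delta g(k)/\delta$ and $g(u_\pm)=0$. Summing \eqref{eq:mnu} by parts,
\[
\sigma[m_\nu]-[am_\nu]=-\frac1\delta\sum_{u_-\le k<u_+}\Delta g(k)\,\Delta m_\nu(k)
=\frac1\delta\sum_{u_-<k<u_+}g(k)\,\Delta^2m_\nu(k-\delta).
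\]
As $g$ has one sign, $\delta\sum|g(k)|=D$. This proves \eqref{eq:area}. Finally, \eqref{eq:RH} gives $[\log Z]=-[\log(m_\nu(u)(\sigma-a(u)))]$, and the argument of the last logarithm is at least $1/C$.
\end{proof}

\section{Existence and uniqueness}\label{sec:exist}

\subsection{The Wave Front Tracking algorithm}

Let $u_{0,\nu}$ be step functions with finitely many jumps and values in $K_\nu$, converging to $u_0$ in $L^1_\loc$. Let $u_\nu$ be the entropy solution with flux $f_\nu$ and datum $u_{0,\nu}$. It takes its values in $K_\nu$, is piecewise constant with finitely many fronts and interactions, and converges to $u$ in $C([0,T],L^1_\loc)$ for every $T$ \cite{Da,HR}.

As in \cite{BCGJ}, we solve $\partial_t\rho_\nu+\partial_x(a(u_\nu)\rho_\nu)=0$, $\rho_\nu(\cdot,0)=1$, exactly. In each Riemann problem, $\rho_\nu$ is computed by \eqref{eq:RH} from right to left through the outgoing fronts. The result is joined to the left state by a $2$-contact of speed $a(u_-)$, which by \eqref{T} is slower than the first front. Each interaction of fronts adds at most one contact. Contacts in a region where $u_\nu$ is constant are parallel, and a contact crosses a given front at most once. Hence $\rho_\nu$ is globally defined, positive, and constant on finitely many polygons.

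\subsubsection*{The approximate $2$-characteristics}

Let $Y_\nu$ be the Lipschitz function with $\partial_xY_\nu=\rho_\nu$, $\partial_tY_\nu=-a(u_\nu)\rho_\nu$ and $Y_\nu(x,0)=x$. Let $X_\nu(\cdot,t)$ be the inverse of $Y_\nu(\cdot,t)$. For all but finitely many $y$, the $2$-characteristic $\Gamma_y:t\mapsto X_\nu(y,t)$ avoids the contacts, the initial jumps and the interaction points. It is then a polygonal line with speed $a(u_\nu)$. We only consider such $y$. Along a front,
\begin{equation}\label{eq:dy}
\frac{dY_\nu}{dt}=\rho_\pm(\sigma-a(u_\pm))>0.
\end{equation}
By Lemma~\ref{lem:area}, for $0\le\tau<t$ and a.e. $y$,
\begin{equation}\label{eq:logrho}
\left|\log\frac{\rho_\nu(X_\nu(y,t),t)}{\rho_\nu(X_\nu(y,\tau),\tau)}\right|\le C+C\,\mathcal D_y(\tau,t),
\end{equation}
where $\mathcal D_y(\tau,t)$ is the sum of the areas $D$ of the fronts met by $\Gamma_y$ during $(\tau,t]$.

\subsubsection*{Enumeration of waves}

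Following \cite{BM}, split the jumps of $u_{0,\nu}$ into \emph{waves} of size $\delta$, numbered $n=1,\dots,N$ from left to right. Wave $n$ starts from a point $\xi_n$, with $\xi_1\le\dots\le\xi_N$. It has a left state $w_{n-1}$ and a right state $w_n=w_{n-1}+e_n\delta$, where $e_n=\pm1$. Its \emph{level} is $k_n=(w_{n-1}+w_n)/2$. Set
\[
\omega(i,j)=\max\{w_{i-1},\dots,w_j\}-\min\{w_{i-1},\dots,w_j\}.
\]
Each front carries waves which, in increasing order, lead monotonically from $u_-$ to $u_+$. This property is kept at an interaction as follows. The incoming waves form a path in $K_\nu$ from the leftmost state to the rightmost one. We delete pairs of consecutive waves of opposite signs until the path is monotone, and we distribute the survivors among the outgoing fronts.

Thus every wave keeps its two states and follows a polygonal line from time $0$ until it is deleted. At each time, the positions of the surviving waves are nondecreasing in $n$.

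By \eqref{eq:dy}, $\Gamma_y$ meets wave $n$ at most once, at a time $t_n$, and the wave is on the left of $\Gamma_y$ before that time. For the waves that are met we therefore have
\begin{equation}\label{eq:order}
t_{n'}>t_n\ \Longrightarrow\ n'<n,\qquad\qquad y-2\Lambda t_n\le\xi_n<y.
\end{equation}
For such a wave set $d_n=|f_\nu(k_n)-\ell(k_n)|$, where $\ell$ is the chord of the front carrying it at time $t_n$. The midpoint rule is exact for affine functions, so the area of this front is
\begin{equation}\label{eq:Dsum}
D=\delta\sum_{n\text{ in the front}}d_n.
\end{equation}

\subsection{Uniform estimates}

\subsubsection*{Dissipation along a $2$-characteristic}

\begin{lemma}[Length estimate]\label{lem:length}
Let $n'<n<n''$ be consecutive among the waves of a given level that are met by $\Gamma_y$. Then
\[
t_nd_n\le\omega(n',n'')\,(\xi_{n''}-\xi_{n'}).
\]
\end{lemma}

\begin{proof}
Let $U$ be Lipschitz with $\partial_xU=u_\nu$ and $\partial_tU=-f(u_\nu)$. For $k\in K$ put
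\[
U^k(x,t)=U(x,t)-kx+f_\nu(k)t.
\]
Along a front, $dU^k/dt=f_\nu(k)-\ell(k)$. By \eqref{eq:oleinik},
\begin{equation}\label{eq:mono1}
e_jU^k\text{ is nondecreasing along wave $j$, if }|k-k_j|\le\delta/2.
\end{equation}
Along $\Gamma_y$ and for $k\in K_\nu$, we have $dU^k/dt=(k-u_\nu)(\sigma(u_\nu,k)-a(u_\nu))$. This derivative is affine in $k$ between grid points, and $u_\nu$ is a grid point. So \eqref{T} gives, for all $k\in K$,
\begin{equation}\label{eq:mono2}
(k-u_\nu)\,\frac{dU^k}{dt}\ge0\quad\text{along }\Gamma_y.
\end{equation}

Now take $k=k_n$ and $e=e_n$. Let $P$ and $P'$ be the points where $\Gamma_y$ meets the waves $n$ and $n'$. By \eqref{eq:order}, $P'$ comes after $P$. Let $u_\pm$ be the states of the front at $P$. Just after $P$ we have $u_\nu=u_-$ on $\Gamma_y$, so $e(k-u_\nu)>0$. This inequality persists until the next wave of level $k$, which is $n'$. In particular $e_{n'}=-e$. Using \eqref{eq:mono2} and then \eqref{eq:mono1},
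\begin{equation}\label{eq:upper}
eU^k(P)\le eU^k(P')\le eU^k(\xi_{n'},0).
\end{equation}
Let $n_-$ and $n_+$ be the first and last waves of the front at $P$. A front carries at most one wave of each level, so \eqref{eq:order} gives $n'<n_-\le n_+<n''$. Since $u_-=w_{n_--1}$ and $u_+=w_{n_+}$, \eqref{eq:mono1} yields
\begin{equation}\label{eq:lower}
eU^{u_\pm}(P)\ge eU^{u_\pm}(\xi_{n_\pm},0).
\end{equation}
Write $k$ as a convex combination $\alpha_-u_-+\alpha_+u_+$. At every point $(x,t)$,
\[
e\Big(U^k-\sum_\pm\alpha_\pm U^{u_\pm}\Big)=e\,t\,(f_\nu(k)-\ell(k))=t\,d_n.
\]
We use this identity at $P$ and at $(\xi_{n'},0)$. With \eqref{eq:upper} and \eqref{eq:lower} it gives
\[
t_nd_n\le e\sum_\pm\alpha_\pm\big(U^{u_\pm}(\xi_{n'},0)-U^{u_\pm}(\xi_{n_\pm},0)\big)
=e\sum_\pm\alpha_\pm\int_{\xi_{n'}}^{\xi_{n_\pm}}(u_\pm-u_{0,\nu})\,dx.
\]
The integrands are bounded in absolute value by $\omega(n',n'')$.
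\end{proof}

For $\tau>0$, let $i$ and $j$ be the smallest and largest indices of the waves met by $\Gamma_y$ during $(\tau,2\tau]$. Given $s\le1/3$, put
\[
Q_y(\tau)=TV^s(w_{i-1},\dots,w_j),\qquad \theta=\frac2{p-1}=\frac{2s}{1-s}\in(0,1],
\]
with $Q_y(\tau)=0$ if no wave is met.

\begin{proposition}[Dissipation on a dyadic time interval]\label{pro:dyadic}
For all $\nu$, $u_{0,\nu}$ and $\tau>0$,
\[
\mathcal D_y(\tau,2\tau)\le C,\qquad\qquad \mathcal D_y(\tau,2\tau)\le C_s\,Q_y(\tau)^\theta.
\]
\end{proposition}

\begin{proof}
Let $0<\eps\le|K|$, and call a front small if $|[u]|\le\eps$. Consider a block of indices $[i',j']\subset[i,j]$ with $\omega(i',j')\le\eps$. It contains at most $\eps/\delta$ levels. For each level, list the waves of this level in the block that are met by $\Gamma_y$. By \eqref{eq:order} they are all met during $(\tau,2\tau]$. Apply Lemma~\ref{lem:length} to all of them except the first and the last: their $d_n$ add up to at most $2\eps(\xi_{j'}-\xi_{i'})/\tau$. The first and the last have $d_n\le C\eps^2$ if they belong to small fronts, by \eqref{eq:cubic}. In view of \eqref{eq:Dsum}, the block contributes at most
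\begin{equation}\label{eq:block}
2\eps^2\,\frac{\xi_{j'}-\xi_{i'}}\tau+C\eps^3
\end{equation}
to the total area of the small fronts. Also $\xi_j-\xi_i\le4\Lambda\tau$ by \eqref{eq:order}. Taking $\eps=|K|$ and a single block proves the first estimate.

Let $Q=Q_y(\tau)>0$. If $\eps<\delta$, there is no small front. Otherwise, cut $[i,j]$ from the left into maximal blocks with $\omega\le\eps$. Every block but the last has $\omega\ge\max(\delta,\eps-\delta)\ge\eps/2$. So there are at most $1+(2/\eps)^pQ$ blocks, over which we sum \eqref{eq:block}. The fronts met by $\Gamma_y$ span disjoint intervals of indices. Hence those that are not small have total area at most $C\sum|[u]|^3\le C\eps^{3-p}Q$. Altogether,
\[
\mathcal D_y(\tau,2\tau)\le C_s(\eps^2+\eps^{3-p}Q),\qquad0<\eps\le|K|.
\]
Take $\eps=Q^{1/(p-1)}$ if this is at most $|K|$. If not, $Q^\theta>|K|^2$ and the first estimate suffices.
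\end{proof}

For $0<\tau\le t$ put $Y^\tau_\nu(x,t)=X_\nu(Y_\nu(x,t),\tau)$. This is the position at time $\tau$ of the $2$-characteristic through $(x,t)$. By \eqref{eq:logrho} and Proposition~\ref{pro:dyadic},
\begin{equation}\label{eq:bilip}
|\log\partial_xY_\nu^\tau(x,t)|\le C\big(1+\log(t/\tau)\big).
\end{equation}

\subsubsection*{Continuity in time}

The bound \eqref{eq:bilip} degenerates as $\tau\to0$. The next lemma does not, and it will exclude concentration at $t=0+$. The solution operator $S_\nu(t,\tau)g=(g(Y^\tau_\nu)\,\partial_xY^\tau_\nu)(\cdot,t)$ is an isometry of $L^1(\R)$. Fix $R,T>0$ and set
\[
\varpi(u,h)=h+\sup\int_{-R-2}^{R+2}|u(x+z,t')-u(x,t'')|\,dx,
\]
where the supremum is over $|z|\le h$ and $t',t''\in[0,T]$ with $|t'-t''|\le h$.

\begin{lemma}\label{lem:time}
Let $g\in C^1_c((-R,R))$, $0<\tau<t\le T$ and $h=t-\tau\le1$. Then
\begin{equation}\label{eq:time}
\|S_\nu(t,\tau)g-g\|_{L^1}\le C_g\,\varpi(u_\nu,h).
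\end{equation}
\end{lemma}

\begin{proof}
Write $M_t=m_\nu(u_\nu(\cdot,t))$ and $\varpi=\varpi(u_\nu,h)$. Let $\phi$ be the mollification of $g/M_\tau$ at scale $h$. By the bounds on $m_\nu$,
\[
\|\phi\|_\infty\le C_g,\qquad \|\phi M_\tau-g\|_{L^1}+\|\phi M_t-g\|_{L^1}+h\|\phi'\|_{L^1}\le C_g\varpi.
\]
It remains to bound $\|S_\nu(t,\tau)(\phi M_\tau)-\phi M_t\|_{L^1}$. Let $Z=\rho_\nu/m_\nu(u_\nu)$. Since $dy=\rho_\nu\,dx$, this norm equals
\[
\int_\R\Big|\frac\phi Z(X_\nu(y,\tau),\tau)-\frac\phi Z(X_\nu(y,t),t)\Big|\,dy.
\]
We bound the integrand by the variation of $\phi/Z$ along $\Gamma_y$. Between fronts $Z$ is constant, and this part contributes
\[
\int_\tau^t\!\!\int_\R|\phi'|\,|a(u_\nu)|\,m_\nu(u_\nu)\,dx\,dt'\le Ch\|\phi'\|_{L^1}.
\]
On a front, \eqref{eq:dy} and \eqref{eq:area} give $|[1/Z]|\,dy=|[m_\nu(\sigma-a)]|\,dt\le CD\,dt$. The sum of the measures $D\,dt$ over all fronts is $\mu_\nu=-\partial_t(u_\nu^2/2)-\partial_xq_\nu(u_\nu)$. So the fronts contribute at most
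\[
C\int_{\R\times(\tau,t)}|\phi|\,d\mu_\nu\le C\int_\R|\phi|\,|u_\nu(\cdot,t)-u_\nu(\cdot,\tau)|\,dx+Ch\|\phi'\|_{L^1}\le C_g\varpi.\qedhere
\]
\end{proof}

\subsection{Passage to the limit and proof of Theorem \ref{th:main}}\label{ss:limit}

\subsubsection*{The limit flow}

Fix $\tau>0$. By \eqref{eq:bilip}, the functions $Y_\nu^\tau$ are uniformly Lipschitz on each strip $\R\times[\tau,T]$. They solve $\partial_tY_\nu^\tau+a(u_\nu)\partial_xY_\nu^\tau=0$, and $a(u_\nu)$ converges strongly. Hence every locally uniform limit $Y^\tau$ satisfies \eqref{eq:bilip} and
\[
\partial_tY^\tau+a(u)\partial_xY^\tau=0,\qquad Y^\tau(x,\tau)=x.
\]
By Lemma~\ref{lem:app} this limit is unique, $|Y^\tau(x,t)-x|\le\Lambda(t-\tau)$, and
\begin{equation}\label{eq:comp}
Y^\tau(x,t)=Y^\tau(Y^{\tau'}(x,t),\tau'),\qquad\tau<\tau'\le t.
\end{equation}
Thus $|Y^\tau-Y^{\tau'}|\le\Lambda(\tau'-\tau)$. As $\tau\to0$, $Y^\tau$ converges to a function $Y=Y^0$, which is continuous and nondecreasing in $x$, with $|Y-Y^\tau|\le\Lambda\tau$. Identity \eqref{eq:comp} extends to $\tau=0$. By Lemma~\ref{lem:app} again, $Y(x,t)$ depends only on the values of $u_0$ in $[x-\Lambda t,x+\Lambda t]$.

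The same compactness argument, together with $|Y-Y^\tau|\le\Lambda\tau$, proves the following.

\begin{lemma}[Stability of the flow]\label{lem:stab}
Let $u^n$ be entropy solutions of \eqref{eq:u} with values in $K$, or front tracking approximations. If $u^n\to u$ in $L^1_\loc(\R\times(0,\infty))$, the corresponding functions $Y_n^\tau$ converge locally uniformly to $Y^\tau$, for every $\tau\ge0$.
\end{lemma}

\subsubsection*{Existence}

For $g\in L^1_\loc$ with primitive $G$, and $0\le\tau\le t$, define the distribution
\[
S(t,\tau)g=\partial_x\big(G(Y^\tau(\cdot,t))\big).
\]
For $\tau>0$, $S(t,\tau)$ is an isometry of $L^1$, $S(t,\tau)=S(t,\tau')S(\tau',\tau)$, and $S(\cdot,\tau)g$ solves the equation in \eqref{eq:v} for $t>\tau$. By lower semicontinuity, \eqref{eq:time} holds for $S$ and $u$. Since $u\in C([0,T],L^1_\loc)$, we have $\varpi(u,h)\to0$ as $h\to0$. By density, for each $g\in L^1$,
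\begin{equation}\label{eq:strong}
\|S(t,\tau)g-g\|_{L^1}\to0\quad\text{as }t-\tau\to0,\quad\text{uniformly for }0<\tau<t\le T.
\end{equation}
For $0<\tau<\tau'<t$ we have
\begin{equation}\label{eq:cauchy}
\|S(t,\tau)g-S(t,\tau')g\|_{L^1}=\|S(\tau',\tau)g-g\|_{L^1}.
\end{equation}
So $S(t,\tau)g$ is Cauchy in $L^1$ as $\tau\to0$, and its limit is $S(t,0)g$. Therefore $S(t,0)$ is also an isometry of $L^1$. The composition rule, \eqref{eq:time}, \eqref{eq:strong} and \eqref{eq:cauchy} extend to $\tau=0$.

Let $v_0\in L^1$ and $v(t)=S(t,0)v_0$. For $\tau<t$, the isometry property gives
\[
\|v(t)-v(\tau)\|_{L^1}=\|S(t,\tau)v(\tau)-v(\tau)\|_{L^1}=\|S(t,\tau)v(t)-v(t)\|_{L^1}.
\]
By \eqref{eq:strong}, $v$ is continuous in $L^1$ from the right and from the left. It solves the equation for $t>0$, so $(u,v)$ is an entropy solution. Since $|Y-x|\le\Lambda t$, truncation extends this to $v_0\in L^1_\loc$. Taking $v_0=1$ shows that $Y(\cdot,t)$ is locally absolutely continuous. The chain rule for a monotone absolutely continuous change of variable then gives \eqref{eq:formula}, the product being $0$ where $\rho=0$.

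\subsubsection*{Uniqueness}

Let $(u,v)$ be any entropy solution and let $V_0$ be a primitive of $v_0$. Put
\[
V(x,t)=V_0(x)-\int_0^t(a(u)v)(x,t')\,dt'.
\]
Then $V\in C([0,\infty),L^1_\loc)$, and the weak formulation says that $\partial_xV=v$. So $V\in W^{1,1}_\loc$ and $\partial_tV+a(u)\partial_xV=0$. By Lemma~\ref{lem:app}, $V$ has a representative which is continuous for $t>0$, and
\begin{equation}\label{eq:V}
V(x,t)=V(Y^\tau(x,t),\tau),\qquad0<\tau\le t.
\end{equation}
If $V(\cdot,\tau)\to V_0$ locally uniformly as $\tau\to0$, then $V=V_0(Y)$, and $v$ is the solution built above. This convergence is clear if $v\in C([0,\infty),L^1_\loc)$ or if $v$ is bounded. It also holds if $v\ge0$, because monotone functions converging in $L^1_\loc$ to a continuous function converge locally uniformly.

\subsubsection*{Stability}

By the isometry property and the finite speed of propagation, it is enough to treat $v_0^n=v_0=g\in C_c^1$. We have $u^n\to u$ in $C([0,T],L^1_\loc)$, so $\sup_n\varpi(u^n,\tau)\to0$ as $\tau\to0$. By \eqref{eq:cauchy} and \eqref{eq:time}, $\|S_n(t,0)g-S_n(t,\tau)g\|_{L^1}\to0$ as $\tau\to0$, uniformly in $n$. For fixed $\tau>0$, $S_n(t,\tau)g$ is bounded in $L^\infty$ by \eqref{eq:bilip}, and it converges to $S(t,\tau)g$ in distributions by Lemma~\ref{lem:stab}. Weak convergence in $L^1_\loc$ follows. With Section~\ref{ss:riemann}, this completes the proof of Theorem~\ref{th:main}.\qed

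\subsection{$BV^s$ data and proof of Theorem \ref{th:BVs}}

We may assume $s\le1/3$. In this subsection constants also depend on $s$.

\subsubsection*{Choice of the approximate data}

Sample $u_0$ at the points $i\delta$, $|i|\le\nu^2$, and read the samples from left to right. Start with a grid value nearest to the first sample. Keep the current value until a sample differs from it by more than $\delta$, and then change to a grid value nearest to that sample. The resulting step functions $u_{0,\nu}$ converge to $u_0$ in $L^1_\loc$. The samples at which two successive values are chosen differ by more than $\delta/2$, so there are at most $(2/\delta)^pTV^su_0$ changes. Each value is within $\delta/2$ of its sample. Hence
\[
TV^su_{0,\nu}\le Q:=2^{p-1}(1+2^p)\,TV^su_0.
\]

\subsubsection*{Estimates for $\rho$}

Fix $t>0$. Put $L(y)=|\log\rho_\nu(X_\nu(y,t),t)|$ and $Q_j(y)=Q_y(2^{-j-1}t)$ for $j\ge0$. By \eqref{eq:logrho}, Proposition~\ref{pro:dyadic}, \eqref{eq:order} and superadditivity,
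\begin{equation}\label{eq:L}
L(y)\le C+C\sum_{j\ge0}Q_j(y)^\theta,\qquad\sum_{j\ge0}Q_j(y)\le Q.
\end{equation}
If $s=1/3$, then $\theta=1$ and $L\le C(1+Q)$. Since $\rho_\nu(\cdot,t)\to\rho(\cdot,t)$ in distributions, item 1 follows.

Let $s<1/3$, so that $1-\theta=1/\gamma$. Let $\mathcal Q(x)$ be the value of $TV^su_{0,\nu}$ on $(-\infty,x]$. This function is nondecreasing, with values in $[0,Q]$. By \eqref{eq:order}, $Q_j(y)\le\mathcal Q(y)-\mathcal Q(y-3\Lambda2^{-j}t)$, and so
\[
\int_\R Q_j(y)\,dy\le3\Lambda\,2^{-j}t\,Q.
\]
Let $J\ge1$ be an integer. By Chebyshev's inequality, outside a set of measure at most $Ct2^{-J}$ we have $Q_j(y)\le2^{-(j-J)/2}Q$ for all $j\ge J$. There the terms $j\ge J$ in \eqref{eq:L} add up to at most $CQ^\theta$. By H\"older's inequality, the terms $j<J$ add up to at most $J^{1-\theta}Q^\theta$. With $C_1=C(1+Q^\theta)$, we get
\[
\big|\{y:\ L(y)>C_1J^{1/\gamma}\}\big|\le Ct\,2^{-J}.
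\]
Take $c=1/(2C_1^\gamma)$. Since $dx=dy/\rho_\nu\le e^Ldy$,
\[
\int_Ie^{c|\log\rho_\nu|^\gamma}dx\le2|I|+Ct\sum_{J\ge1}2^{-J}\exp\Big(\frac{J+1}2+C_1(J+1)^{1/\gamma}\Big).
\]
The series converges, because $\gamma>1$ and $\log2>1/2$. In particular $\rho_\nu(\cdot,t)\rightharpoonup\rho(\cdot,t)$ weakly in $L^1(I)$. The function $r\mapsto e^{c|\log r|^\gamma}$ is convex and decreasing on $(0,1)$, and convex and increasing for large $r$. Its maximum with a large constant is therefore convex. We give it the value $+\infty$ at $r=0$, and \eqref{eq:orlicz} follows by weak lower semicontinuity.

\subsubsection*{Uniqueness among all entropy solutions}

We now know that $\rho(\cdot,t)>0$ a.e., so $Y(\cdot,t)$ is a homeomorphism of $\R$ for every $t$. Let $V$ be the potential of any entropy solution. By \eqref{eq:comp} and \eqref{eq:V}, the continuous function $F=V(\cdot,t)\circ Y(\cdot,t)^{-1}$ does not depend on $t>0$. As $t\to0$, $V(\cdot,t)=F(Y(\cdot,t))$ tends both to $F$ and to $V_0$ in $L^1_\loc$. Hence $V=V_0(Y)$.\qed

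\section{Blow-up and loss of uniqueness}\label{sec:opt}

The three items of Theorem~\ref{th:opt} are proved in turn.

\subsection{The exponent $\gamma$ is optimal}

We use the building block of \cite{BCGJ}, repeated many times at each dyadic scale. Take $K=[-1/3,1/3]$; here $m(u)=e^u$. For $j\ge1$ let
\[
N_j=\big\lceil(j\log^2(j+1))^{1/(p-1)}\big\rceil,\qquad b_j=\frac1{12N_j}.
\]
Cut $[-2^{1-j},-2^{-j})$ into $N_j$ equal cells. Let $u_0=b_j$ on the left half of each cell and $u_0=-b_j$ on the right half, and let $u_0=0$ outside $[-1,0)$. Then $TV^su_0\le2^{p+1}\sum_jN_jb_j^p<\infty$.

The cells evolve independently, and $u=0$ on their boundaries for $t>0$. Each cell has a rarefaction at both ends and a stationary shock from $b$ to $-b$ in the middle, where $b=b_j\min(1,6\cdot2^{-j}/t)$. By \eqref{eq:RH}, crossing this shock from right to left multiplies $Z$ by
\[
\frac{1+b}{1-b}\,e^{-2b}\ge e^{2b^3/3}.
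\]
First keep only the cells with $j\le n$. Then $u$ is locally Lipschitz for $t>0$ outside finitely many vertical lines. The method of characteristics gives a bounded solution with $v_0=1$, which is $\rho$ by Theorem~\ref{th:main}.

Fix $t>0$ and $j_0$ with $6\cdot2^{-j_0}\le t$, and let $j_0\le J\le n$. A $2$-characteristic from $y\in(0,2^{-J})$ moves to the left with speed at least $1/2$. For $j\le J$, it has therefore crossed all the cells of index $j$ by the time $6\cdot2^{-j}$. On this characteristic, at time $t$,
\[
\log\rho\ge\lambda_J:=\frac23\sum_{j=j_0}^JN_jb_j^3-1.
\]
For large $J$, $\lambda_J$ is at least a constant times $J^{1/\gamma}(\log J)^{-2\theta}$. The interval $\{x:0<Y(x,t)<2^{-J}\}$ has length at most $2^{-J}e^{-\lambda_J}$, and by Lemma~\ref{lem:stab} this remains true for the full datum $u_0$. The integral of $\rho$ over this interval is $2^{-J}$. At least half of it comes from the set where $\rho\ge e^{\lambda_J-1}$. For $\gamma'>\gamma$ and large $J$ we deduce
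\[
\int_{|x|\le1+\Lambda t}e^{|\log\rho|^{\gamma'}}dx\ge2^{-J-1}\exp\big((\lambda_J-1)^{\gamma'}-\lambda_J\big),
\]
and the right-hand side tends to infinity with $J$.\qed

\subsection{No integrability beyond $L^1$ for bounded data}

We first build a datum that compresses one interval by a large factor and differs from a constant only on a set of comparable length. The remaining space is then filled with smaller copies.

Let $K=[0,1]$. The flux will be smooth and convex, with $0\le f'\le1$. Put
\[
m(u)=1+\frac{u^2}2,\qquad a(u)=\frac1{m(u)}\Big(\int_0^uzf'(z)\,dz-5\Big)\in[-5,-3].
\]
Then \eqref{USH} and \eqref{eq:m} hold, and
\begin{equation}\label{eq:sub}
\partial_tm(u)+\partial_x(a(u)m(u))=-\mu\le0,
\end{equation}
where $\mu$ is the dissipation of $u^2/2$.

Say that a compact interval $E$ is \emph{$M$-compressed at time $t>0$} if it lies in the interior of $Y(J,t)$ for some compact interval $J$ with $|J|<|E|/M$. This property is stable under small locally uniform perturbations of $Y$. Let $t'>t$. Testing \eqref{eq:sub} with functions of $Y^t$ shows that the integral of $m(u(\cdot,t'))$ over $\{Y^t(\cdot,t')\in J\}$ is at most $\int_Jm(u(\cdot,t))$. As $1\le m\le2$, the set $\{Y(\cdot,t')\in E\}$ has length at most $2|E|/M$. The integral of $\rho(\cdot,t')$ over it is $|E|$, so
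\begin{equation}\label{eq:half}
\int_{\{Y(\cdot,t')\in E,\ \rho(\cdot,t')\ge M/4\}}\rho(x,t')\,dx\ge\frac{|E|}2.
\end{equation}

Fix $M\ge1$ and an interval $[k-\alpha,k+\alpha]\subset K$. Set $T=2(2M)^{36/\alpha^2}$ and $\eps=1/(8MT)$. Let $F$ be smooth and even, with $F(0)=0$, $F''>0$ on $(-\eps,\eps)$ and $F'=1$ on $[\eps,\infty)$. Assume for now that, for some $\lambda\in(0,\eps]$,
\begin{equation}\label{eq:localflux}
f(k+z)=f(k)+f'(k)z+\lambda\alpha F(z/\alpha),\qquad|z|\le\alpha.
\end{equation}
We work in the frame moving with speed $f'(k)$. There the $2$-characteristics go to the left with speed in $[3,6]$. Let $c=f'(k)-a(k)$ be this speed where $u=k$.

\subsubsection*{One cell}

Given $0<t_*<t_*'$, consider the datum equal to $k+\alpha$ on $(-\lambda t_*',-\lambda t_*)$, to $k-\alpha$ on $(\lambda t_*,\lambda t_*')$, and to $k$ elsewhere. The function $u-k$ is odd in $x$. For $x<0$, $u$ agrees with the solution issued from the left bump alone. The rear edge of this bump produces a rarefaction from $k$ to $k+\eps\alpha$, with speeds in $[0,\lambda]$, and a contact up to $k+\alpha$ with speed $\lambda$. Its front edge is a shock, whose speed is $\lambda F(1)\ge\lambda(1-\eps)$ until the contact reaches it. We need three consequences.
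\begin{itemize}
\item For $t>0$, $u=k$ outside the cell $[-\lambda t_*',\lambda t_*']$, and $u$ is continuous on its boundary. So cells can be placed side by side.
\item $u$ takes its values in $\{k\pm\alpha\}\cup[k-\eps\alpha,k+\eps\alpha]$.
\item For $t_*+2\eps t_*'<t<t_*'$ there is a shock from $k+\alpha$ to $k-\alpha$ at $x=0$. Its dissipation rate is $\lambda\alpha^2\int_{-1}^1(F(1)-F)\ge\lambda\alpha^2/2$.
\end{itemize}

\subsubsection*{A chain of cells}

Take the datum $k$ for $x>x_0=0$, and consider the tube between the $2$-characteristics issued from $c$ and $2c$. We add cells from right to left; a new cell does not affect the part of the tube on its right. Suppose that the two sides of the tube reach $x_j$ at times $t_j<t_j'$, and put $\tau_j=t_j'-t_j$. Thus $t_0=1$ and $t_0'=2$. Place on $[x_{j+1},x_j]$, where $x_{j+1}=x_j-2\lambda t_j'$, a cell with parameters $t_j,t_j'$.

A characteristic crosses this cell in a time less than $\lambda t_j'$, so $t_{j+1}'\le(1+\lambda)t_j'$. If $4\eps t_j'\le\tau_j$, the central shock is present and inside the tube for $t_j+\tau_j/2<t<t_j'$. Integrate \eqref{eq:sub} over the part of the tube where $x_{j+1}<x<x_j$. There is no flux through the sides of the tube, so $c\,m(k)(\tau_j-\tau_{j+1})\ge\lambda\alpha^2\tau_j/4$. Since $c\,m(k)\le9$,
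\begin{equation}\label{eq:decay}
\tau_{j+1}\le(1-\lambda\alpha^2/36)\,\tau_j.
\end{equation}
We continue as long as $\tau_j\ge1/(2M)$. The condition $4\eps t_j'\le\tau_j$ then holds by induction. Indeed, \eqref{eq:decay} at the previous steps gives $e^{j\lambda\alpha^2/36}\le2M$, whence $t_j'\le2e^{j\lambda}\le T$. So the process stops at some $N$, with $\tau_N<1/(2M)$.

Call $b$ the resulting step function and let $A=\{b\ne k\}$. The function $b-k$ has mean zero, and by \eqref{eq:decay}
\[
|A|=2\lambda\sum_{j<N}\tau_j\le72/\alpha^2.
\]
This bound does not depend on $M$. Let $E$ be the closed middle half of $[c,2c]$, so that $|E|=c/2\ge1$. Beyond the last cell the tube has width $c\tau_N<|E|/M$. Hence $E$ is $M$-compressed at some time $T_*$. Choose a bounded open interval $I\supset\overline A\cup E$, with $|I|\ge T_*$, so large that this remains true for every datum equal to $b$ on $I$.

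\subsubsection*{Filling the gaps}

We define functions $b_i$ on $I$, with mean value $k$. Each comes with finitely many disjoint compact intervals, its \emph{targets}, which are $M$-compressed at times at most $|I|$ for every datum equal to $b_i$ on $I$. Start with $b_1=b$ and the target $E$.

To get $b_{i+1}$, keep $b$ on $A\cup E$. Cut each of the finitely many intervals of $I\setminus(A\cup E)$ into $n$ equal pieces, and put a rescaled copy of $b_i$ on each piece. The targets of these copies are $M$-compressed, by scale invariance. We claim that $E$ is still $M$-compressed at time $T_*$ if $n$ is large.

Extend the data by $k$ outside $I$. As $n\to\infty$, their primitives converge uniformly to that of $b$. By the Hopf--Lax formula, the potentials of the solutions $u^n$ converge uniformly to the potential of the solution $u$ with datum $b$. So $(u^n,f(u^n))\rightharpoonup(u,f(u))$. Almost everywhere, $(u,f(u))$ is an extreme point of the convex hull of the graph of $f$ over $[k-\alpha,k+\alpha]$. Every limiting Young measure is thus a Dirac mass, and $u^n\to u$ in $L^1_\loc$. Lemma~\ref{lem:stab} proves the claim.

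The fraction $\pi_i$ of $I$ covered by targets satisfies
\[
\pi_{i+1}=\frac{|E|}{|I|}+\Big(1-\frac{|E|+|A|}{|I|}\Big)\pi_i.
\]
It tends to $|E|/(|E|+|A|)\ge\alpha^2/73$. We stop when $\pi_i\ge\alpha^2/100$.

\subsubsection*{Conclusion}

For $n\ge1$ let $k_n=2^{-n}$ and $\alpha_n=2^{-n-2}$. The intervals $[k_n-\alpha_n,k_n+\alpha_n]$ are disjoint. Choose $M_n\ge1$ such that $\Phi(r)\ge n2^n\alpha_n^{-2}r$ for $r\ge M_n/4$. This determines $\eps_n$, and we choose $F_n$ as above. Define $f$ by $f(0)=f'(0)=0$ and
\[
f''(u)=\sum_{n\ge1}\frac{\lambda_n}{\alpha_n}F_n''\Big(\frac{u-k_n}{\alpha_n}\Big),
\]
with $\lambda_n\in(0,\eps_n]$ so small that $f\in C^\infty$ and $f'\le1$. Then \eqref{eq:localflux} holds for each $n$. On $(2^{-n},2^{1-n})$, let $u_0$ be a rescaled copy of the function built for $(k_n,\alpha_n,M_n)$, and let $u_0=0$ elsewhere. Summing \eqref{eq:half} over the targets of the $n$-th copy gives
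\[
\int_{-5t}^{1+5t}\Phi(\rho(x,t))\,dx\ge\frac n{200}\qquad\text{whenever }2^{-n}<t.
\]
So the integral is infinite for every $t>0$.\qed

\subsection{Nonuniqueness and vacuum for bounded data}

With a nonconvex flux, a centered rarefaction can start at a positive time. It separates the $2$-characteristics passing near its center by a fixed factor, in an arbitrarily short time. We align infinitely many such centers.

Let $K=[0,3]$, and let $f\in C^\infty(K)$ satisfy
\[
f(u)=u^2/2\text{ on }[0,1],\qquad f(u)\ge u/2\text{ on }[1,2],\qquad f(u)=3-u\text{ on }[2,3].
\]
Put $\Lambda_0=\max|f'|$ and $L=1+2\Lambda_0$. Let $w=3$ on $(0,1)$, $w=2$ on $(1,L)$ and $w=0$ elsewhere. We describe the solution with datum $w$ for $t<2$. The jump from $0$ to $3$ is admissible and stationary. The jump from $3$ to $2$ is a contact with speed $-1$. They meet at $(x,t)=(0,1)$ and produce a centered rarefaction from $0$ to $2-\sqrt2>1/2$, followed by a jump to $2$ with speed $2-\sqrt2$. The waves issued from $x=L$ stay in $x>1$. They take no value in $(0,1)$, because $f$ lies there strictly below its chord over $[0,2]$. Thus, for $t<2$, $u\in(0,1/2)$ exactly in the wedge $0<x<(t-1)/2$, where $u=x/(t-1)$.

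Let $c_0\ge2(\Lambda_0+2)$ be large. Take $a(u)=-c(u)$, where $c$ is smooth, $\Lambda_0+1\le c\le c_0$, $c=c_0$ on $\{0\}\cup[1/2,3]$, and $c=\Lambda_0+1$ on $[1/8,3/8]$. Then \eqref{USH} holds. Define
\[
H(u)=\int_0^u\Big(\frac1{c(k)+k}-\frac1{c_0+k}\Big)dk\ge0,\qquad R=e^{H(1/2)},\qquad r=\exp\frac1{8(\Lambda_0+2)}.
\]
We have $R\ge r>1$, and $r$ does not depend on $c_0$. With $t_j=r^j$ for integers $j\le0$, set
\[
u_0(x)=\sum_{j\le0}w\Big(\frac{x+c_0t_j}{t_j}\Big).
\]
The supports are disjoint if $c_0$ is large.

Let $z=x+c_0t$ and $\Sigma=\{0\le z\le t,\ t>0\}$. If $(x,t)\in\Sigma$ and $[x-\Lambda_0t,x+\Lambda_0t]$ meets the support of the $j$-th term, then
\[
\frac{c_0-L}{c_0+\Lambda_0}\le\frac t{t_j}\le\frac{c_0}{c_0-\Lambda_0-1}.
\]
For large $c_0$ this happens for at most one $j$, and then $t<2t_j$. By the finite speed of propagation, $a(u)=-c_0$ in $\Sigma$, except in the disjoint triangles
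\[
W_j=\Sigma\cap\{0\le x+c_0t_j\le(t-t_j)/2\},\qquad\text{where }u=\frac{x+c_0t_j}{t-t_j}.
\]
Each $W_j$ joins the two sides of $\Sigma$. Put $\zeta=R^{-j}z$ on the part of $\Sigma$ between $W_j$ and $W_{j+1}$, or beyond $W_0$ if $j=0$. On $W_j$ put
\[
\zeta=R^{-j}z\,e^{H(u)}=R^{-j}c_0\,(t-t_j)\exp\int_0^u\frac{dk}{c(k)+k}.
\]
These definitions match on the edges $u=0$ and $u=1/2$ of $W_j$. The function $\zeta$ is locally Lipschitz on $\Sigma$ and increasing in $x$, and differentiation gives $\partial_t\zeta+a(u)\partial_x\zeta=0$. On the side $z=0$ we have $\zeta=0$. On the side $z=t$ we have $\zeta\ge R^{-j}t_j=(R/r)^{|j|}\ge1$.

Take a nonzero $\chi\in C_c^\infty((0,1))$. Let $V=\chi(\zeta)$ in $\Sigma$ and $V=0$ elsewhere. Then $V$ is locally Lipschitz for $t>0$, and $v=\partial_xV$ solves the equation in \eqref{eq:v} there. Moreover
\[
\|v(\cdot,t)\|_{L^1}=\|\chi'\|_{L^1},\qquad\|V(\cdot,t)\|_{L^1}\le t\|\chi\|_\infty.
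\]
So $v$ is a nonzero weak solution with $v_0=0$. Finally, if $V(x,t)\neq0$, then \eqref{eq:V} shows that $(Y^\tau(x,t),\tau)\in\Sigma$ for all $\tau\in(0,t)$, whence $Y(x,t)=0$. Thus $\rho=0$ on the open set $\{V\ne0\}$.\qed

\appendix

\section{On Lagrangian coordinates}\label{app}

The following fact is standard in the one-dimensional theory \cite{BJ,Pa,Gu}.

\begin{lemma}\label{lem:app}
Let $b$ be measurable with $|b|\le\Lambda$, and let $Y^\tau$ solve $\partial_tY^\tau+b\,\partial_xY^\tau=0$, $Y^\tau(x,\tau)=x$. Assume that on each strip $\R\times[\tau,T]$, $Y^\tau$ is Lipschitz and $\partial_xY^\tau$ has a positive lower bound. Then:
\begin{enumerate}
\item The level sets of $Y^\tau$ are graphs of $\Lambda$-Lipschitz functions of $t$.
\item Every $V\in W^{1,1}_\loc(\R\times(\tau,\infty))$ with $\partial_tV+b\,\partial_xV=0$ is a.e. equal to $F(Y^\tau)$, for some locally absolutely continuous $F$.
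\item $Y^\tau(x,t)$ is uniquely determined by the values of $b$ in the triangle $\{(x',t'):|x'-x|\le\Lambda(t-t'),\ t'\ge\tau\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $(x,t)\mapsto(Y^\tau(x,t),t)$ is bi-Lipschitz on each strip. Write its inverse as $(y,t)\mapsto(X(y,t),t)$. The chain rule gives $\partial_tX=b(X,t)$ a.e., which proves item 1. Bi-Lipschitz changes of variables preserve $W^{1,1}_\loc$ and the chain rule. Hence $V(X(y,t),t)$ belongs to $W^{1,1}_\loc$ and has zero time derivative, which proves item 2. For item 3, let $\tilde Y^\tau$ correspond to a velocity equal to $b$ in the triangle. The same computation shows that $\tilde Y^\tau$ is constant there along the level curves of $Y^\tau$. By item 1, these curves stay in the triangle down to the time $\tau$, where the two functions agree.
\end{proof}

\end{document}
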